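\documentclass[pra,aps,reprint,a4paper,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Quantum correlations from a single Kochen-Specker experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how little must be assumed to obtain the set of quantum correlations for every Bell and Kochen-Specker (KS) scenario. Previous derivations from ideal measurements call on infinitely many scenarios and on arbitrarily many independent copies of an experiment. We show that one auxiliary experiment is enough. If ideal measurements can be performed jointly with Mermin's star, a KS set of ten two-outcome measurements, then their correlations are quantum. Nothing is assumed about the probabilities in the star beyond its five parity relations, and statistical independence is not needed. The conclusion also covers arbitrary sequences of incompatible measurements, which must obey the L\"uders rule.
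\end{abstract}

\maketitle

\section{Introduction}

The theorems of Bell \cite{Bell64} and of Kochen and Specker (KS) \cite{KS67} show that the correlations of quantum theory (QT) exceed the classical ones. Popescu and Rohrlich asked why they do not exceed them by more \cite{PR94}. Most of the principles proposed in reply are also obeyed by the larger set of almost quantum correlations \cite{NGHA15}. Information causality is now known to exclude some of these \cite{DB26}, and some correlations at every finite level of the semidefinite hierarchy \cite{CP26}. However, it too admits nonquantum correlations \cite{PW26}.

A second line of work starts from ideal measurements, which are repeatable and do not disturb compatible measurements \cite{CY14,Kleinmann14}. They satisfy the exclusivity principle (EP): the probabilities of pairwise exclusive events add up to at most one \cite{Cabello13,CY14}. If all quantum experiments are available as auxiliary experiments, the EP confines the probabilities for any graph of exclusivity to its theta body \cite{Yan13,ATC14}. The EP cannot do more, because almost quantum correlations satisfy it in all products with one another and with quantum correlations \cite{NGHA15,AFLS15}. Ideal measurements also satisfy Specker's principle, by which pairwise compatible measurements are jointly measurable. Gonda {\em et al.}\ showed that this is incompatible with the almost quantum set in scenarios of pairwise compatible measurements \cite{GKSWS18}.

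Cabello \cite{Cabello19} argued that the exact quantum set follows from two assumptions: that every KS scenario has some behavior, and that any two KS experiments can be realized jointly and independently. He has recently argued that a related principle of plenitude gives the Hilbert-space formalism and the Born rule \cite{Cabello26}. Both arguments go through graphs of exclusivity and an unbounded number of independent copies. To pass from the theta body to the quantum set, Ref.~\cite{Cabello19} lets each repeatable measurement act linearly on the vectors that define the theta body. This is the step that must remove the almost quantum correlations, and we do not find the linearity derived there. We rely on neither argument.

The aim of this article is to prove a stronger conclusion using one copy of one finite auxiliary experiment. The Hilbert space, the linear action of the measurements, and the rule for updating the state are all derived. The idea that composition with a small quantum system constrains every other system is known for Jordan algebras \cite{HO85,BW14}. Here no algebraic structure and no local tomography are assumed. For other recent operational characterizations of QT, see Refs.~\cite{DXRG26,QTC26}.

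The article is organized as follows. Section~\ref{Sec2} contains the definitions, Sec.~\ref{Sec3} the result, Sec.~\ref{Sec4} the proof, and Sec.~\ref{Sec5} the conclusions. Appendix~\ref{AppA} proves a preliminary lemma. Appendix~\ref{AppB} shows that the auxiliary experiment cannot simply be omitted.

\section{Ideal measurements and Mermin's star}
\label{Sec2}

\subsection{Compatibility and ideal measurements}

A system has a set of states and a set of measurements, each with finitely many outcomes. Measuring $x$ on $\psi$ gives $a$ with probability $P(x=a|\psi)$ and leaves a state $\psi_a$. Outcomes may be merged. A finite sequence of measurements, each chosen according to the earlier outcomes, is again a measurement.

{\em Definition 1.} A measurement $x$ is a coarse graining of $y$ if there is a map $c$ between their outcomes such that $P(x=a|\psi)=\sum_{b:\,c(b)=a}P(y=b|\psi)$ for all $\psi$. We call $x$ and $x'$ compatible, and write $x\sim x'$, if some measurement has both as coarse grainings.

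{\em Definition 2.} A family of measurements is ideal if the following hold.

(i) Each member $x$ is repeatable: $P(x=a|\psi_a)=1$.

(ii) If $x$ is a member and $y$ is any measurement compatible with $x$, then $\sum_aP(x=a|\psi)P(y=b|\psi_a)=P(y=b|\psi)$.

(iii) Each coarse graining of a member has the statistics of some member.

(iv) The joint measurement of two compatible members, one after the other, has the statistics of some member.

Conditions (i)--(iii) are those of Refs.~\cite{CY14,Cabello19}. Condition (iv) says that a context can itself be measured ideally. It is implicit in Ref.~\cite{Cabello19}, where the events of contexts and of joint experiments are treated as outcomes of ideal measurements.

\subsection{Scenarios and quantum correlations}

A KS scenario lists some ideal measurements, their outcomes, and the pairs that are compatible. As in Refs.~\cite{KS67,AFLS15}, it may also specify that a measurement is a coarse graining of a joint measurement of others. Bell scenarios with ideal measurements are special cases. A behavior consists of one probability distribution for each set of compatible measurements.

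A behavior is quantum if it is given by the Born rule for a unit vector and projective measurements on a Hilbert space of any dimension. Compatible measurements must commute, and coarse grainings must correspond to sums of projectors. For Bell scenarios this is the commuting-operator set, which is the set considered in Ref.~\cite{Cabello19}.

\subsection{Mermin's star}

{\em Definition 3.} A star \cite{Mermin93} consists of six ideal measurements $X_i,Z_i$ ($i=1,2,3$) with outcomes $\pm1$, any two with different indices being compatible, and of the four parities
\begin{equation}
X_1X_2X_3,\quad X_1Z_2Z_3,\quad Z_1X_2Z_3,\quad Z_1Z_2X_3 .
\end{equation}
These parities must be pairwise compatible, and their product must be $-1$ on every state.

The Pauli measurements on three qubits form a star, but the definition makes no reference to QT.

{\em Definition 4.} An experiment has a joint realization with a star if its scenario and behavior can be realized within an ideal family that contains a star, with each of its measurements compatible with all $X_i$ and $Z_i$.

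\section{Result}
\label{Sec3}

{\em Theorem 1.} Suppose that an ideal family contains a star, and let $\mathcal C$ be the set of its members that are compatible with all $X_i$ and $Z_i$. For every state $\psi$ there are a Hilbert space, a unit vector $\Psi$, and projective measurements $\{E^x_a\}$, one for each $x\in\mathcal C$, with the following properties.

(I) Compatible measurements commute, and coarse grainings correspond to sums of projectors.

(II) For every sequence $x_1,\ldots,x_n\in\mathcal C$, compatible or not,
\begin{equation}
\label{main}
P(x_1=a_1,\ldots,x_n=a_n|\psi)=\|E^{x_n}_{a_n}\cdots E^{x_1}_{a_1}\Psi\|^2 .
\end{equation}

{\em Assumption S.} Every KS experiment has a joint realization with a star.

{\em Theorem 2.} For every KS scenario, including every Bell scenario with ideal measurements and any number of parties, the behaviors allowed by Assumption~S are exactly the quantum behaviors.

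Assumption~S uses the first assumption of Ref.~\cite{Cabello19} for a single scenario. It uses the second only for pairs that include this scenario, and without statistical independence. No maximality or plenitude is invoked: every theory that satisfies Assumption~S has only quantum behaviors. Moreover, Eq.~(\ref{main}) goes beyond behaviors, which involve only compatible measurements.

Two points of scope should be stated. First, the parity relations are part of the star and must hold on all states of the joint system. Reference~\cite{Cabello19} specifies scenarios by outcomes and compatibility only. If its first assumption is limited to such scenarios, it does not provide a star, and we do not know whether its theorem holds in that reading. Second, as in the last step of Ref.~\cite{Cabello19}, nonideal Bell measurements are covered only if the same behavior can be obtained with ideal ones.

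\section{Proof}
\label{Sec4}

\subsection{Calculus of ideal measurements}

An {\em observable} is an ideal measurement with real outcomes. Two observables are identified if they have the same distribution on every state. We write $\ev{A}$ for the mean of $A$. An {\em event} is an observable with values in $\{0,1\}$.

{\em Lemma 1.} (R1) Finitely many pairwise compatible observables have a unique joint distribution, and it is that of an ideal measurement. Their functions are observables, compatible with every observable that is compatible with all of them.

(R2) If $e$ is an event, $A\sim e$, and $B\sim e$, then $eA\sim(1-e)B$.

(R3) If $x$ is ideal and is a coarse graining of $y$ through the map $c$, then
\begin{equation}
\label{refine}
P(x=a|\psi)P(y=b|\psi_a)=\delta_{a,c(b)}P(y=b|\psi).
\end{equation}

These facts are essentially known. (R1) is Specker's principle, (R2) is a form of the logical exclusivity of Ref.~\cite{AB21}, and (R3) is from Ref.~\cite{CY14}. A proof is given in Appendix~\ref{AppA}.

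By (R1), pairwise compatible observables obey ordinary commutative algebra, and $\ev{\cdot}$ is linear on them. {\em We never add or multiply incompatible observables.}

Events $e,f$ are {\em exclusive} if $e\sim f$ and $ef=0$. An observable $A$ is {\em supported} on $e$ if $A\sim e$ and $eA=A$. If $A$ and $B$ are supported on exclusive events $e$ and $f$, then (R2) gives $A\sim(1-e)f=f$, and then $B=fB\sim(1-f)A=A$. Also $AB=0$.

This gives a rule that we call {\em gluing}. Let pairwise exclusive events $e_k$ sum to $1$ and be compatible with $A$ and $B$. If $e_kA\sim e_kB$ for all $k$, then all these pieces are pairwise compatible. Hence $A\sim B$, and $AB$ can be computed piece by piece.

\subsection{Registers and frames}

{\em Definition 5.} A register is a list of six $\pm1$-valued observables $X_i,Z_i$, compatible when their indices differ, such that for $i\neq j$
\begin{equation}
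\label{PM}
\begin{gathered}
X_iX_j\sim Z_iZ_j,\qquad X_iZ_j\sim Z_iX_j,\\
(X_iZ_j)(Z_iX_j)=-(X_iX_j)(Z_iZ_j).
\end{gathered}
\end{equation}

A star is a register. Indeed, $X_1X_2X_3$, $Z_1Z_2X_3$, and $X_3$ are pairwise compatible. Therefore $X_1X_2\sim Z_1Z_2$, and their product equals that of these two parities. Using $Z_3$, we find that $X_1Z_2\sim Z_1X_2$, and their product equals that of the other two parities. The other pairs $i,j$ follow by symmetry. Notice that Definition~5 is invariant under changing the sign of any of the six observables, and under the exchange $X_i\leftrightarrow Z_i$ for any one $i$.

Let $V=\mathbb F_2^3$. A {\em plane} is a set of four points of $V$ with sum zero. Let $\{e_u\}_{u\in V}$ be pairwise exclusive events that sum to $1$, and write $e_U=\sum_{u\in U}e_u$. A {\em link} between $u\neq v$ is an observable $t_{uv}=t_{vu}$ with $t_{uv}^2=e_u+e_v$. Links with disjoint endpoints have exclusive supports and are therefore compatible.

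{\em Definition 6.} Six links on a plane $\Pi=\{u,v,w,z\}$ are flat if, for $\eta=\pm1$, the two factors below are compatible and
\begin{equation}
\label{flat}
(t_{uv}+\eta t_{wz})(t_{uw}+\eta t_{vz})=t_{vw}+\eta t_{uz}.
\end{equation}
A frame consists of events $e_u$ as above and of links for all pairs, flat on every plane.

Flatness does not depend on the order of the points. It says that three observables are compatible and have product $e_\Pi$, which is symmetric in $u,v,w$. Exchanging $u$ and $z$ swaps the two factors and multiplies each by $\eta$. Flatness is also preserved by the sign changes
\begin{equation}
\label{sign}
t_{uv}\mapsto\epsilon_u\epsilon_vt_{uv},\qquad\epsilon_u=\pm1 .
\end{equation}
By gluing over their joint values, the $\epsilon_u$ may be any pairwise compatible $\pm1$-valued observables that are compatible with the frame, that is, with all its events and links.

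The example to keep in mind is $e_u=|u\rangle\langle u|$ and $t_{uv}=|u\rangle\langle v|+|v\rangle\langle u|$. The name recalls the frames with which von Neumann coordinatized modular lattices \cite{vN60}.

The next lemma is where Specker's principle produces new observables. Any basis $s_1,s_2,s_3$ turns $V$ into a cube. Its faces are the cosets of the spans of two basis vectors. The antipode of $u$ is $\bar u=u+s_*$, where $s_*=s_1+s_2+s_3$.

{\em Lemma 2.} Suppose that links are given for all nonantipodal pairs and are flat on the six faces. Then they extend uniquely to a frame. In any frame, the sums $X^s=\sum_{\{u,u+s\}}t_{u,u+s}$, with $X^0=1$, are pairwise compatible and satisfy
\begin{equation}
\label{hom}
X^sX^{s'}=X^{s+s'} .
\end{equation}

\begin{proof}
For $s\neq s_*$ the sum $X^s$ is already defined. It has values $\pm1$ and is compatible with $e_U$ whenever $U+s=U$. Gluing two opposite faces gives $X^{s_i}\sim X^{s_j}$ and $X^{s_i}X^{s_j}=X^{s_i+s_j}$. By (R1) we may define $X^{s_*}=X^{s_1}X^{s_2}X^{s_3}$, and then Eq.~(\ref{hom}) holds.

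Since $X^{s_*}=X^{s_i}X^{s_*+s_i}$, it is compatible with $e_{\Pi_i}$, where $\Pi_i=u+\mathrm{span}(s_i,s_*)$. Hence it is compatible with $e_{\Pi_1}e_{\Pi_2}=e_u+e_{\bar u}$. Define $t_{u\bar u}=(e_u+e_{\bar u})X^{s_*}$. Multiplying Eq.~(\ref{hom}) by $e_\Pi$, for $\Pi$ a coset of $\mathrm{span}(s,s')$, gives Eq.~(\ref{flat}) with $\eta=1$ on every plane. In particular,
\begin{equation}
\label{anti}
t_{u\bar u}=(e_u+e_{\bar u})\big[(t_{uw}+t_{\bar u\bar w})(t_{u\bar w}+t_{\bar uw})\big]
\end{equation}
for every $w\neq u,\bar u$. This formula holds in any frame, which proves uniqueness.

Now repeat the construction after a sign change (\ref{sign}), and call the new antipodal links $t^\epsilon_{u\bar u}$. By Eq.~(\ref{anti}), $t^\epsilon_{u\bar u}$ depends only on the signs at $u,\bar u,w,\bar w$. As $w$ is arbitrary, it depends only on $\epsilon_u$ and $\epsilon_{\bar u}$. Reversing $\epsilon_u$ and $\epsilon_w$ together negates Eq.~(\ref{anti}), so $t^\epsilon_{u\bar u}$ is odd in $\epsilon_u$, and likewise in $\epsilon_{\bar u}$. Thus $t^\epsilon_{u\bar u}=\epsilon_u\epsilon_{\bar u}t_{u\bar u}$. Equation~(\ref{flat}) with $\eta=1$ therefore survives every sign change, and this gives the case $\eta=-1$.
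\end{proof}

Unless we say otherwise, $s_1,s_2,s_3$ is the standard basis.

{\em Lemma 3.} The formulas $Z_i=\sum_u(-1)^{u_i}e_u$ and $X_i=X^{s_i}$ give a bijection between frames and registers. An observable is compatible with a frame if and only if it is compatible with its register.

\begin{proof}
Given a register, let $e_u$ be the joint outcomes of $Z_1,Z_2,Z_3$. Put $t_{uv}=(e_u+e_v)X_i$ if $u+v=s_i$, and $t_{uv}=(e_u+e_v)(X_iX_j)$ if $u+v=s_i+s_j$. Let $k$ be the third index. In the second case $e_u+e_v$ is a function of $Z_iZ_j$ and $Z_k$, so the product exists.

On a face of constant $u_k$, let $u,v,w,z$ have coordinates $00,10,01,11$ in positions $i,j$. Equation~(\ref{flat}) is then the restriction to that face of $X_i\cdot X_j=X_iX_j$ for $\eta=1$, and of Eq.~(\ref{PM}) for $\eta=-1$. Lemma~2 gives a unique frame.

Conversely, in a frame $X_i\sim Z_j$ and $X^{s_i+s_j}\sim Z_iZ_j$, and gluing the same two faces gives the rest of Eq.~(\ref{PM}). The last claim follows from (R1), since both constructions use only sums and products of compatible observables.
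\end{proof}

\subsection{Observables for words of incompatible measurements}

Let $\Gamma$ be the group with one generator $r_e$ for each event $e$ compatible with the star, and with only the relations $r_e^2=1$. Its Cayley graph is a tree, in which the distance $d(g,h)$ is the length of the reduced word $gh^{-1}$. We now construct the observables that in QT would be $|u\rangle\langle v|\otimes g+|v\rangle\langle u|\otimes g^{-1}$.

{\em Definition 7.} An extended frame consists of events $e_u$ and of links $t_{uv}(g)=t_{vu}(g^{-1})$, for $g\in\Gamma$, such that the links $t_{uv}(g_ug_v^{-1})$ form a frame for every labeling $u\mapsto g_u\in\Gamma$. Its base is the frame $t_{uv}=t_{uv}(1)$.

Labeling a plane $\{u,v,w,z\}$ by $g,h,1,1$ gives
\begin{multline}
\label{rec}
t_{uv}(gh^{-1})+t_{wz}\\
=[t_{uw}(g)+t_{vz}(h)]\,[t_{uz}(g)+t_{vw}(h)].
\end{multline}
By induction, all links on a plane are determined by the links on that plane for words of length at most one.

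{\em Lemma 4.} Take a frame and, for each generator $r$, a $\pm1$-valued observable $\hat r$ compatible with it. There is a unique extended frame with this base and with $t_{uv}(r)=\hat r\,t_{uv}$.

\begin{proof}
Uniqueness has just been shown. For existence we prove the following by induction on $n\geq1$: links can be defined for words of length at most $n$ so that every plane whose labels have diameter at most $n$ is flat. For $n=1$ the labels lie in a set $\{h,rh\}$. The links are then those of Eq.~(\ref{sign}) with $\epsilon_u\in\{1,\hat r\}$, so they are flat. Assume the statement for $n$.

{\em New links.} Let $u\neq v$ and $d(g,g')\leq n+1$. The elements within distance $n$ of both $g$ and $g'$ form a nonempty subtree $N$. Choose a basis in which $v=\bar u$. Label $u$ by $g$ and $v$ by $g'$. Label each of the other six points by $h$ or $h'$, where $h,h'\in N$ are equal or adjacent. No face contains both $u$ and $v$, so all faces are flat and Lemma~2 gives a frame.

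In this frame, the three antipodal links other than $uv$ lie on planes of diameter at most one. By Eq.~(\ref{anti}) they equal the links already defined.

Also by Eq.~(\ref{anti}), the link $uv$ can be computed from $g$, $g'$, and the labels of any one of the three other pairs $\{w,w+u+v\}$. It therefore does not depend on the basis. A labeling with $h$ on one pair and $h'$ on another shows that the constant labelings $h$ and $h'$ give the same link. Since $N$ is connected, the link depends only on $g$ and $g'$.

The construction is symmetric in $(u,g)$ and $(v,g')$, and it is invariant under multiplying all labels on the right by one element. So we may call the link $t_{uv}(gg'^{-1})$. If $d(g,g')\leq n$, it agrees with the old link, because the plane labeled $g,g',h,h$ was already flat. In all cases, every plane labeled $g,g',h,h$ with $h\in N$ is now flat.

{\em Flatness.} Let a plane $\Pi$ have labels of diameter at most $n+1$. In a tree there is a vertex $h$ within distance $\lceil(n+1)/2\rceil\leq n$ of all four. Label the four points outside $\Pi$ by $h$. Take as a basis three of the four vectors that are not parallel to $\Pi$; their sum is the fourth. Every face then meets $\Pi$ in two points, so it is flat by the previous step. Moreover, $\Pi$ contains no antipodal pair. Its six links thus belong to the frame given by Lemma~2, and they are flat.
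\end{proof}

{\em Lemma 5.} In any extended frame, if $k^2=1$, there is a unique $\pm1$-valued observable $\hat k$, compatible with the base, such that $t_{uv}(k)=\hat k\,t_{uv}$ for all $u\neq v$. In particular, every extended frame arises as in Lemma~4.

\begin{proof}
Let $X^s(k)=\sum_{\{u,u+s\}}t_{u,u+s}(k)$. Label $u$ by $k^{\ell(u)}$, where $\ell:V\to\mathbb F_2$ is linear. For distinct nonzero $s,s'$, the values $\mu=\ell(s)$ and $\nu=\ell(s')$ are arbitrary. Lemma~2 gives
\begin{equation}
X^s(k^\mu)\,X^{s'}(k^\nu)=X^{s+s'}(k^{\mu+\nu}),
\end{equation}
with compatible factors. So $X^s(k)$ is compatible with $X^{s'}$ and $X^{s+s'}$, and hence with $X^s$. All these observables are thus pairwise compatible. The case $\mu=\nu=1$ shows that $\hat k=X^s(k)X^s$ does not depend on $s$.

Taking $s=u+v$, we see that $\hat k$ is compatible with $e_u+e_v$ and $t_{uv}$, and that $\hat k\,t_{uv}=t_{uv}(k)$. It is also compatible with $e_u=(e_u+e_v)(e_u+e_w)$. Uniqueness follows from
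\begin{equation}
\label{hat}
\hat k\,(e_u+e_v)=t_{uv}(k)\,t_{uv}. \qedhere
\end{equation}
\end{proof}

\subsection{Changing the frame}

We use four ways of producing one extended frame from another. They are changes of description and need not be physical transformations.

(a) Relabel the points by an invertible affine map of $V$.

(b) Multiply $t_{uv}(g)$ by constant signs $\epsilon_u\epsilon_v$. This leaves every $\hat r$ unchanged.

(c) {\em Shift}: put $t'_{uv}(g)=t_{uv}(g_ugg_v^{-1})$ for fixed $g_u\in\Gamma$. The labeling $h_u$ of $t'$ is the labeling $g_uh_u$ of $t$, so $t'$ is an extended frame.

(d) {\em Exchange}: swap $X_i$ and $Z_i$ in the base register, keep every $\hat r$, and apply Lemma~4.

The next lemma shows that an exchange acts linearly on mean values. We state it for $i=1$ and write points as $\mu q$, with $\mu\in\mathbb F_2$ and $q\in\mathbb F_2^2$. Let $H$ be the matrix with entries $(-1)^{\mu\nu}/\sqrt2$.

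{\em Lemma 6.} For any state, any $g$, and $q\neq q'$, let $M_{\mu\nu}=\ev{t_{\mu q,\nu q'}(g)}$. The exchange $X_1\leftrightarrow Z_1$ maps $M$ to $HMH$.

\begin{proof}
Put $T_{qq'}(g)=t_{0q,0q'}(g)+t_{1q,1q'}(g)$ and $d_q=e_{0q}+e_{1q}$. The observables $d_q$ and $T_{qq'}(1)=(d_q+d_{q'})X^{(0,q+q')}$ are built from $X_2,Z_2,X_3,Z_3$, so the exchange fixes them. It also fixes $T_{qq'}(r)=\hat r\,T_{qq'}(1)$. Adding Eq.~(\ref{rec}) over the planes $\mu=0$ and $\mu=1$ gives the same recursion for $T$. Hence the exchange fixes every $T_{qq'}(g)$.

Label $0q$ and $1q$ by $g$, and all other points by $1$. The resulting frame has the same $X_1,Z_1,Z_2,Z_3$ as the base, and its $X_2$ and $X_3$ are sums of the observables $T$. So the frames obtained in this way before and after the exchange differ by $X_1\leftrightarrow Z_1$. It is therefore enough to treat $g=1$.

With $T=T_{qq'}(1)$ and $\Delta=d_q-d_{q'}$,
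\begin{equation}
\begin{aligned}
M_{00}+M_{11}&=\ev{T},\\
M_{00}-M_{11}&=\ev{Z_1T},\\
M_{01}+M_{10}&=\ev{X_1T},\\
M_{01}-M_{10}&=\ev{(X_1T)(Z_1\Delta)}.
\end{aligned}
\end{equation}
Equation~(\ref{flat}) with $\eta=-1$ on the points $0q,0q',1q,1q'$ reads $(Z_1T)(X_1\Delta)=-(X_1T)(Z_1\Delta)$. Thus the exchange fixes the first quantity, swaps the second and third, and negates the fourth. So does $M\mapsto HMH$.
\end{proof}

Call an extended frame {\em additive} if $\hat r_1=-1$ and if, for exclusive $e$ and $f$, we have $\hat r_e\sim\hat r_f$ and $\hat r_{e+f}=\hat r_e+\hat r_f-1$. Here $r_1$ is the generator of the certain event. The choice $\hat r_e=1-2e$ is additive. We extend $\ev{t_{uv}(\cdot)}$ linearly to the group algebra $\mathbb R\Gamma$.

{\em Lemma 7.} In an additive extended frame, $\ev{t_{uv}(g\rho h)}=0$ for all $g,h\in\Gamma$ and all states, whenever $\rho=1+r_1$ or $\rho=1-r_e-r_f+r_{e+f}$ with $e,f$ exclusive.

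\begin{proof}
First, a $\pm1$-valued observable $K$ compatible with a frame is determined by its restriction $K(1-e_z)$ away from any one point $z$. Indeed, Eq.~(\ref{sign}) with $\epsilon_v=K$ and all other signs $1$ gives
\begin{equation}
Kt_{zv}+t_{uw}=(t_{zu}+Kt_{vw})(t_{zw}+Kt_{vu})
\end{equation}
on a plane $\{u,v,w,z\}$. The right-hand side involves only $K(1-e_z)$. It determines $Kt_{zv}$, hence $K(e_z+e_v)$, and hence $Ke_z$. We call this property rigidity.

Next we show that a shift at a single point $z$ preserves additivity. Primes refer to the shifted frame. By Eq.~(\ref{hat}), $\hat k'$ and $\hat k$ agree away from $z$ whenever $k^2=1$. Rigidity gives $\hat r_1'=-1$.

Let $e,f$ be exclusive and put $k=r_er_fr_e$. Suppose that $t_{uv}(g)=Kt_{uv}$ and $t_{uv}(h)=Lt_{uv}$ for all $u,v$, where $K$ and $L$ are $\pm1$-valued and compatible with each other and with the base. Then Eqs.~(\ref{sign}) and (\ref{rec}) give $t_{uv}(gh^{-1})=KL\,t_{uv}$. Applying this twice gives $\hat k=\hat r_f$. By rigidity, $\hat k'=\hat r_f'$.

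Consequently, the labeling $r_e^{u_1}r_f^{u_2}$ of the shifted frame has $X^{s_1}=\hat r_e'X_1'$ and $X^{s_2}=\hat r_f'X_2'$. These are compatible with each other and with $X_1'$ and $X_2'$, so $\hat r_e'\sim\hat r_f'$. The observable $\max(\hat r_e',\hat r_f')$ equals $1$ away from $z$, and thus everywhere. Hence $\hat r_e'+\hat r_f'-1$ is $\pm1$-valued, and rigidity shows that it equals $\hat r'_{e+f}$.

Now shift by $g$ at $u$ and by $h^{-1}$ at $v$. The result is additive, and $t_{uv}(grh)=\hat r'\,t_{uv}(gh)$ for every generator $r$. The claim follows from linearity of the mean on compatible observables.
\end{proof}

\subsection{Positivity}

For $\alpha\in\mathbb R\Gamma$, let $\alpha^*$ be obtained by inverting each group element.

{\em Lemma 8.} Suppose that $\ev{t_{uv}}=1$ for some state, some extended frame, and some $u\neq v$. Then $\varphi(g)=\ev{t_{uv}(g)}$ satisfies $\varphi(g^{-1})=\varphi(g)$ and $\varphi(\alpha\alpha^*)\geq0$ for all $\alpha\in\mathbb R\Gamma$. Moreover, $\ev{t_{uw}(g)}=0$ for all $g$ and all $w\neq u,v$.

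\begin{proof}
By (a) we may take $u=0$. Let $\mathcal A=\ell^1(\Gamma)$, a real Banach algebra. For a row vector $\xi\in\mathcal A^7$ indexed by the nonzero points, put
\begin{equation}
m(\xi)=\sum_{w\neq0}\ev{t_{0w}(\xi_w)} .
\end{equation}
This functional is well defined and continuous, because $|\ev{t_{0w}(g)}|\leq1$.

Call a $7\times7$ matrix $W$ over $\mathcal A$ {\em admissible} if, for every extended frame, there is another one whose functional is $m'(\xi)=m(\xi W)$. Products of admissible matrices are admissible. Let $\mathcal W$ be the norm closure of the admissible matrices. It is closed under products. Links have mean at most $1$, so the unit vector $\delta_v$ satisfies
\begin{equation}
\label{max}
m(\delta_vW)\leq1=m(\delta_v)\quad\text{for all }W\in\mathcal W .
\end{equation}

{\em Admissible matrices.} By (b) and (c), diagonal matrices with entries in $\pm\Gamma$ are admissible. By (a), so are the permutations induced by $GL_3(\mathbb F_2)$, which act transitively on pairs of nonzero points.

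Now perform the exchange for $i=1$, or for both $i=1$ and $i=2$. Then reverse the sign at the point $111$, and repeat the exchanges. Put $O=H\otimes I$ in the first case and $O=H\otimes H$ in the second, and let $D=\mathrm{diag}(1,1,1,-1)$. Let $M$ be the $4\times4$ matrix of the means of the links for a word $g$ from the lower plane (third coordinate $0$) to the upper plane. By Lemma~6 it becomes $O(OMO)DO=M\,ODO$.

The links within the lower plane return to their original values. To see this, notice that the base on this plane is determined by the restrictions of $X_1,Z_1,X_2,Z_2$ to the event $Z_3=1$. The sign reversal fixes these restrictions, and the repeated exchanges restore them. No $\hat r$ changes, so Eq.~(\ref{rec}) restores the links for all words.

Hence the matrix that acts as $ODO$ on the upper plane and as the identity elsewhere is admissible. In the first case it is a transposition, so all permutations of the seven points are admissible. In the second case it is the reflection along a vector with four entries $\pm\frac12$.

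{\em Rotations.} It follows that the reflections along $\frac12(1,1,1,1,0,0,0)$ and $\frac12(0,0,0,1,1,1,1)$ are admissible. We now argue as in proofs of universality of quantum gates \cite{Shi03}. The product of these reflections is a rotation by an angle $\theta$ with $2\cos\theta=-7/4$. This number is not an algebraic integer, so the rotation has infinite order.

The closed subgroup of $O(7)$ generated by these reflections and the signed permutations lies in $\mathcal W$ and is infinite. It therefore has a nonzero Lie algebra, which is invariant under signed permutations. Let $U_{vw}$ denote the matrix units. The matrices $U_{vw}-U_{wv}$ carry distinct characters of the group of sign matrices. So the Lie algebra contains one of them and, by permutation, all of them.

Let $\mathfrak l$ be the set of $J$ such that $e^{\tau J}\in\mathcal W$ for all real $\tau$. In any Banach algebra,
\begin{equation}
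\begin{aligned}
e^{J+J'}&=\lim_n\big(e^{J/n}e^{J'/n}\big)^n,\\
e^{[J,J']}&=\lim_n\big(e^{J/n}e^{J'/n}e^{-J/n}e^{-J'/n}\big)^{n^2},
\end{aligned}
\end{equation}
so $\mathfrak l$ is a Lie algebra. Fix $w\neq0,v$ and put $J(\alpha)=\alpha U_{vw}-\alpha^*U_{wv}$. We have shown that $J(1)\in\mathfrak l$. Conjugating by diagonal matrices gives $J(g)\in\mathfrak l$. Hence $J(\alpha)\in\mathfrak l$ for all $\alpha\in\mathbb R\Gamma$.

{\em Derivatives.} For $J\in\mathfrak l$, Eq.~(\ref{max}) says that $m(\delta_ve^{\tau J})$ has a maximum at $\tau=0$. Thus $m(\delta_vJ)=0$ and $m(\delta_vJ^2)\leq0$. For $J=J(\alpha)$ these conditions read $\ev{t_{0w}(\alpha)}=0$ and $\varphi(\alpha\alpha^*)\geq0$. For $J=[J(g),J(1)]$ the first reads $\varphi(g^{-1}-g)=0$.
\end{proof}

\subsection{The Born rule}

Let $\psi$ be any state. Fix an ideal joint measurement of $Z_1$, $Z_2$, and $X_3$. Let its outcome $j$ have probability $P_j$ and leave the state $\psi^j$. For each $j$, change the signs of these three observables so that $j$ becomes $(1,1,1)$. Let $t^j$ be the extended frame over the resulting register with $\hat r_e=1-2e$. It does not depend on $\psi$. By repeatability, the link
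\begin{equation}
t^j_{000,001}=\tfrac14(1+Z_1)(1+Z_2)X_3
\end{equation}
equals $1$ with certainty on $\psi^j$. Define
\begin{equation}
\varphi^j(g)=\ev{t^j_{000,001}(g)}_{\psi^j},\qquad
\varphi_\psi=\sum_jP_j\varphi^j .
\end{equation}

By Lemma~8, $\varphi_\psi$ is a positive definite function on $\Gamma$, and $\varphi_\psi(1)=1$. By the Gelfand-Naimark-Segal construction \cite{BHV08}, any such function has the form $\langle\Psi|\pi(g)|\Psi\rangle$. Here $\pi$ is a unitary representation, $\Psi$ is a unit vector, and the vectors $\pi(g)\Psi$ span a dense subspace. By Lemma~7, $\pi(\rho)=0$ for the elements $\rho$ listed there.

Put $p_e=(1-r_e)/2$ and $E(e)=\pi(p_e)$. Each $E(e)$ is an orthogonal projector, and
\begin{equation}
E(1)=I,\qquad E(e+f)=E(e)+E(f)
\end{equation}
for exclusive $e,f$. The outcomes of each $x\in\mathcal C$ thus define a projective measurement $\{E^x_a\}$, and coarse grainings correspond to sums. Two compatible members of $\mathcal C$ are coarse grainings of a third by (R1), so they commute. This proves (I).

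Finally, $\varphi^j(r_e)=\ev{1-2e}_{\psi^j}$, and the joint measurement of $Z_1,Z_2,X_3$ does not disturb $e$. Hence
\begin{equation}
\label{born}
\varphi_\psi(p_e)=\sum_jP_j\ev{e}_{\psi^j}=\ev{e}_\psi .
\end{equation}

\subsection{The L\"uders rule}

Fix $x\in\mathcal C$, an outcome $a$ with event $e$, and $g\in\Gamma$. Write $r=r_e$ and $p=p_e$. We construct a refinement of $x$ from which $\varphi_\psi(pgp)$ can be read off.

Fix $j$. For $k\in\Gamma$, consider the matrix $\ev{t^j_{\mu00,\nu01}(k)}$ on $\psi^j$. Its $00$ entry is $\varphi^j(k)$. Its off-diagonal entries vanish by Lemma~8, applied at both ends of the certain link. Its $11$ entry vanishes because $Z_1=1$ is certain.

Now exchange $X_1$ and $Z_1$. By Lemma~6, all four entries become $\varphi^j(k)/2$. Links supported on $Z_2=-1$ have mean zero. In the exchanged frame, label $u$ by $r^{u_1}g^{1-u_3}$. Let $A$ and $B$ be the observables $X^{s_1}$ and $X^{s_3}$ of this labeling. They are compatible and $AB=X^{s_1+s_3}$. Reading off the links gives $A=(1-2e)Z_1$ and
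\begin{equation}
\ev{B}=\tfrac12\varphi^j(g+rgr),\qquad
\ev{AB}=\tfrac12\varphi^j(gr+rg).
\end{equation}
Therefore $\ev{\tfrac12(1-A)B}=\varphi^j(pgp)$.

Define a measurement $y$ as follows. Measure $Z_1,Z_2,X_3$, and then the observable $A$ that belongs to the outcome $j$. If $A=-1$, measure $B$, and report $a$ together with the value $Y=B$. If $A=1$, measure $x$, and report its outcome together with $Y=0$. On every state $\psi$, the mean of $Y$ is $\varphi_\psi(pgp)$.

The measurements $A$, $Z_1$, and $x$ are pairwise compatible, and $Z_1=1$ on $\psi^j$. So $A=-1$ occurs exactly when $x=a$, and the reported outcome is distributed as $x$ on $\psi^j$. After averaging over $j$, it is distributed as $x$ on $\psi$. Hence $x$ is a coarse graining of $y$, and Eq.~(\ref{refine}) gives
\begin{equation}
P(x=a|\psi)\,\varphi_{\psi_a}(pgp)=\varphi_\psi(pgp).
\end{equation}
By repeatability and Eq.~(\ref{born}), $\varphi_{\psi_a}(p)=1$. In the representation built from $\psi_a$, the projector $\pi(p)$ thus fixes the state vector, so $\varphi_{\psi_a}(pgp)=\varphi_{\psi_a}(g)$. We obtain
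\begin{equation}
P(x=a|\psi)\,\varphi_{\psi_a}(g)=\varphi_\psi(pgp)\quad\text{for all }g\in\Gamma .
\end{equation}

Let $p_i$ be the element that corresponds to $x_i=a_i$. By iteration, the probability of the sequence $a_1,\ldots,a_n$ is $\varphi_\psi(p_1\cdots p_n\cdots p_1)$. If an initial segment has probability zero, both quantities vanish. This is Eq.~(\ref{main}), and Theorem~1 is proven.

\subsection{Characterizing the quantum correlations}

Under Assumption~S, Theorem~1 shows that every behavior is quantum. Conversely, take a quantum behavior on a Hilbert space $\mathcal H$. The projective measurements on $\mathcal H\otimes\mathbb C^8$, with the L\"uders update, form an ideal family. Condition (ii) holds because any quantum measurement compatible with a projective one commutes with it. The Pauli measurements on $\mathbb C^8$ form a star compatible with all measurements on $\mathcal H$. So QT satisfies Assumption~S and attains every quantum behavior. This proves Theorem~2.

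\section{Conclusions}
\label{Sec5}

\subsection{One auxiliary experiment is enough}

We have shown that ideal measurements that coexist with one Mermin star obey the Born and L\"uders rules. In outline, Specker's principle completes a cube from its faces. Repeating this step gives an observable for every word in the original measurements, although they cannot themselves be multiplied. Changes of frame act linearly on the means of these observables. The fact that no such mean exceeds one then makes all moment matrices positive.

The argument explains why the EP stops at the almost quantum set. The EP retains only an inequality from the joint measurement that Specker's principle provides. We retain the measurement and apply the principle to it again. As a result, every nonquantum behavior is excluded, however close it is to the quantum set.

\subsection{Implications for theories beyond quantum theory}

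Suppose that a new kind of system can be placed next to three qubits, in the sense of Definition~4. Then its ideal measurements cannot exceed the quantum bound of any Bell, noncontextuality, or temporal inequality. Nor can they show third-order interference \cite{Sorkin94}, since Eq.~(\ref{main}) is quadratic in each projector. Minimally disturbing measurements alone do allow such interference \cite{Kleinmann14}.

It remains open whether a smaller KS set, such as the Peres-Mermin square, can replace the star. It is also open whether the parity relations could be required on a single state only.

\appendix

\section{Proof of Lemma 1}
\label{AppA}

For (R3), let $a\neq c(b)$. By (i), $P(y=b|\psi_a)\leq P(x=c(b)|\psi_a)=0$. Since $x\sim y$, condition (ii) applies, and only the term $a=c(b)$ survives in it. This is Eq.~(\ref{refine}).

Let $x$ be ideal and $x'\sim x$. Apply Eq.~(\ref{refine}) to any common refinement $y$, and sum over the outcomes of $y$ that give $x'=a'$. The joint distribution of $x$ and $x'$ defined by $y$ is then seen to be $P(x=a|\psi)P(x'=a'|\psi_a)$. It is therefore unique and can be obtained sequentially.

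For (R1), let $x,x',x''$ be ideal and pairwise compatible. By (iv), $x$ and $x'$ have an ideal joint measurement $y$. Measure $x''$ and then $y$. By (ii), the second outcome still has the marginals of $x$ and $x'$ on the initial state. By uniqueness, it has the distribution of $y$. Thus $x''\sim y$. Induction on the number of measurements gives the existence and uniqueness of the joint measurement and the claim about compatibility. Its functions are observables by (iii).

For (R2), measure $e$. If the outcome is $1$, measure $A$ and record $(A,0)$. Otherwise measure $B$ and record $(0,B)$. The two entries are distributed as $eA$ and $(1-e)B$, so these observables are compatible.

\section{Ideal measurements without a star}
\label{AppB}

We equip Wright's pentagon \cite{Wright78} with updates that satisfy Definition~2. The states are the vectors $\lambda\in[0,1]^5$ with $\kappa_i=1-\lambda_i-\lambda_{i+1}\geq0$, with indices modulo five. Call the ten functions $\lambda_i,\kappa_i$ atoms. The family consists of the five measurements with probabilities $(\lambda_i,\lambda_{i+1},\kappa_i)$ and of their coarse grainings, so (iii) holds.

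The trivial measurement does nothing. After an atom, prepare a fixed state on which that atom equals $1$. After the outcome $1-\lambda_i$, keep $\lambda_{i-1}$ and $\lambda_{i+1}$. After the outcome $1-\kappa_i$, keep $\lambda_i$ and $\lambda_{i+1}$. In the last two cases, set the other coordinates to zero and divide by the probability of the outcome. These updates satisfy (i), and the probability of any sequence of outcomes is affine in $\lambda$.

A nonnegative affine function bounded by the probability of an outcome vanishes on the face where that outcome is impossible. In the three cases above, such a function is therefore a multiple of the atom, a combination of $1-\lambda_i$ and $\lambda_{i\pm1}$, or a combination of $\lambda_i$ and $\lambda_{i+1}$. Each update preserves the corresponding functions, in the sense of Eq.~(\ref{refine}). This gives (ii).

If two distinct atoms are compatible, their joint outcome is proportional to both and so vanishes. Each is then bounded by the complement of the other. By the list above, they belong to one of the five measurements. The same holds for any set of pairwise compatible atoms, and this gives (iv).

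The state with all $\lambda_i=1/2$ has $\sum_i\lambda_i=5/2$, whereas the quantum maximum is $\sqrt5$ \cite{KCBS08}. Hence Theorem~1 fails if the star is omitted.

\end{document}
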